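# Exclusive Diffusion and Random Vertex Models with Correlated Disorder of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hard-core particles on a chain with random barriers, both in continuous time and under the discrete-time dynamics of a six-vertex model with random weights. The bond resistances may form any stationary sequence that is bounded away from zero and has finite mean. No smallness or mixing is assumed. We determine, up to constant factors, the distance between the averaged density correlation function and that of the ordered chain. Under a Lindeberg condition we obtain the leading correction in closed form from the covariance of the resistances. For bounded symmetric disorder this condition is also necessary. We construct two binary media with identical pair distributions whose long-time amplitudes differ, by a factor that can be arbitrarily large.

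## 1. Introduction

A hard-core lattice gas with frozen random hopping rates is among the simplest models of transport in a disordered medium. Schütz and Sandow [1] used its $SU(2)$ symmetry to express the stationary time-dependent density correlation function through the propagator of one particle. For a random version of the six-vertex dynamics of Kandel, Domany and Nienhuis [2], they computed the disorder average to first order in the covariance of the hopping probabilities. They found a change of behaviour when this covariance decays more slowly than the inverse distance. Their expansion requires weak disorder, and the neglected terms are not controlled at long times.

For independent barriers, low-frequency expansions and long-time tails have been known for many years [3–5]. For correlated media, the closest work is that of Novikov et al. [6]. They argue by coarse-graining that second-order perturbation theory around the homogenized medium becomes asymptotically exact. The pair correlation would then fix both the exponent and the amplitude of the tail.

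The rigorous results we know of answer more restricted questions. Mourrat [7] bounded the error in the averaged central limit theorem for bounded independent conductances. Gu [8] found the sample-to-sample fluctuations of the one-dimensional heat equation under finite-range dependence. Long-range dependence has been treated for the static equation [9]. Duerinckx, Lemm and Pagano [10] obtained upper bounds on ensemble averages for correlated Gaussian media of small contrast.

Our aim is to solve the problem of Ref. [1] without expanding in the disorder. We obtain three results, valid for both dynamics.

- **I.** The order of the correction to the averaged correlation function is given by one static quantity, for every stationary medium in our class. In one dimension this proves the exponent proposed in [6] for bounded disorder, in the range visible in the mean square displacement. It also covers infinite variance.
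- **II.** Under a Lindeberg condition, the correction has an explicit form in space and time at any disorder strength.
- **III.** Without that condition the two-point formula can fail, even in a self-averaging medium. We give the precise criterion and compute the true amplitude in an example.

The method is to pass from densities to currents, for which the disorder is diagonal. The full remainder of the resolvent expansion is then bounded by a trace per site.

Section 2 sets up the averaged resolvent and the basic estimates. In Section 3 we derive the three results in continuous time, and in Section 4 we carry them over to the vertex model. Section 5 contains our conclusions. Details for Sections 3 and 4 are given in Appendices A and B.

## 2. The two-point correlation function and the averaged resolvent

### 2.1 The medium

The bond $(j,j+1)$ of $\mathbb Z$ carries a resistance $r_j$. A bar denotes the disorder average. We assume only that the sequence is stationary and that

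$$r_j\ge r_->0,\qquad \overline r<\infty. \tag{2.1}$$

We put

$$D=1/\overline r,\qquad w_j=Dr_j=1+\delta_j,\qquad a=Dr_-,\qquad \ell=\sqrt{Dt},$$

and take $\ell\ge1$. Positive constants $C,c$ depend only on $a$, and in Section 4 also on $D$, unless stated otherwise. We write $f\asymp g$ for $cg\le f\le Cg$.

In continuous time the occupation numbers at the ends of bond $j$ are exchanged at rate $1/r_j$. The dynamics permutes the contents of the sites independently of their values. In the product steady state of density $\rho$ this gives the relation of Ref. [1],

$$\langle n_x(t)n_y(0)\rangle_{st}-\rho^2=\rho(1-\rho)\,P(x,t|y,0), \tag{2.2}$$

where $P$ is the one-particle propagator. Let $P_0$ be the propagator of the ordered chain $r_j\equiv\overline r$, and define

$$\Phi(x,t)=\overline{P(x,t|0,0)}-P_0(x,t|0,0),\qquad Q(t)=\sum_x x^2\Phi(x,t). \tag{2.3}$$

Thus $\rho(1-\rho)\Phi$ is the disorder correction to the many-particle correlation function, and $Q$ is the excess of the averaged one-particle mean square displacement over $2Dt$.

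Let $(\Theta f)_j=f_{j+1}$, $\nabla=\Theta-1$, $\nabla^*=\Theta^{-1}-1$ and $\Lambda=\nabla^*\nabla$. These operators act on $l^2(\mathbb Z)$. They also act on stationary sequences, where we use the scalar product $\langle f,g\rangle=\overline{f_0g_0}$. The diagonal matrix with entries $f_j$ is denoted by $\hat f$.

The relevant variable is the fluctuation of the resistance averaged over a diffusion length:

$$u=S\delta,\qquad S=(1-\ell\nabla^*)^{-1},\qquad u_j=\frac1{1+\ell}\sum_{n\ge0}\Big(\frac{\ell}{1+\ell}\Big)^n\delta_{j-n}. \tag{2.4}$$

Note that $u>-1$. We define

$$V(\ell)=\overline{\min(u^2,|u|)},\qquad V_2(\ell)=\overline{u^2}. \tag{2.5}$$

If the variance is finite, we write $h(y)=\overline{\delta_0\delta_y}$ and let $\mu$ be the spectral measure of $h$. Then

$$V_2=\int\frac{\mu(dk)}{1+2\ell(1+\ell)(1-\cos k)}. \tag{2.6}$$

In the proofs we may suppose that $r_j$ is bounded above, because no constant will depend on the bound. The general case follows by replacing $r_j$ with $\min(r_j,r_+)$ and letting $r_+\to\infty$. In this limit the hopping rates converge uniformly, and $u$ converges in $L^1$, or in $L^2$ if the variance is finite.

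### 2.2 The resolvent

The propagator is $\exp(-\ell^2\nabla^*\hat w^{-1}\nabla)$. Let $\omega$ be the Laplace variable conjugate to $\ell^2$. Solving the resolvent equation for the current gives

$$(\omega+\nabla^*\hat w^{-1}\nabla)^{-1}=\omega^{-1}(1-\nabla^*M^{-1}\nabla),\qquad M=\omega\hat w+\Lambda .$$

With $G=(\omega+\Lambda)^{-1}$ we have the identity

$$M^{-1}=G-\omega G\hat\delta G+\omega^2G\hat\delta M^{-1}\hat\delta G .$$

The linear term has zero average. The Laplace transform of $\Phi$ is therefore exactly

$$\tilde\Phi(x,\omega)=-\omega\,\overline{(\nabla^*G\hat\delta M^{-1}\hat\delta G\nabla)_{x0}}. \tag{2.7}$$

We denote by $\Phi_2$ and $Q_2$ the second-order approximations obtained by replacing $M^{-1}$ with $G$.

Fix $\theta\in(\pi/2,3\pi/4]$. We invert the transform along the contour $\gamma$ formed by the arc $|\omega|=\ell^{-2}$, $|\arg\omega|\le\theta$, and the two outgoing rays $\arg\omega=\pm\theta$. By scaling,

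$$\int_\gamma|e^{\omega\ell^2}|\,|\omega|^n\,|d\omega|\le C_n\,\ell^{-2n-2}. \tag{2.8}$$

### 2.3 Estimates on the contour

Put $R=(|\omega|+\Lambda)^{-1/2}$ and $R_w=(|\omega|\hat w+\Lambda)^{-1/2}$. On $\gamma$,

$$\|R\|\le|\omega|^{-1/2}\le\ell,\quad \|\nabla R\|\le1,\quad (R^2)_{00}\le\tfrac12\ell,\quad \|R^{-1}R_w\|\le a^{-1/2},\quad \|\hat w^{1/2}R_w\|\le\ell .$$

For $f\in l^2$ we have $|(f,Mf)|\ge\cos(3\pi/8)\|R_w^{-1}f\|^2$. The same argument applies to the ordered chain, so

$$\|R_w^{-1}M^{-1}R_w^{-1}\|\le C,\qquad \|R^{-1}GR^{-1}\|\le C. \tag{2.9}$$

Spatial decay follows from the Combes–Thomas argument [11]. Multiplying each matrix element $X_{xy}$ by $e^{\eta(x-y)}$ leaves diagonal matrices unchanged and adds to $\Lambda$ the term

$$Y=(1-\cosh\eta)(\Theta+\Theta^{-1})+\sinh\eta\,(\nabla-\nabla^*).$$

For $|\eta|\le1/\ell$ we have $\|RYR\|\le C|\eta|\ell$. Hence (2.9) and $\|\nabla R\|,\|\nabla^*R\|\le C$ remain true for the transformed operators when $|\eta|\le c/\ell$. The transformation commutes with inversion for imaginary $\eta$, where it is unitary, and hence for real $\eta$ by analyticity. Each bound on a matrix element derived from these inequalities thus gains a factor

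$$E_x=e^{-c|x|/\ell}.$$

All our random operators are covariant under translations. For such operators, $\operatorname{tr}X=\overline{X_{00}}$ is cyclic, and $\overline{X_{x0}}=\operatorname{tr}(\Theta^xX)$. The norm $\|X\|_2=(\operatorname{tr}X^*X)^{1/2}$ satisfies

$$|\operatorname{tr}XX'|\le\|X\|_2\|X'\|_2,\qquad \|XX'\|_2,\ \|X'X\|_2\le\|X\|\,\|X'\|_2 .$$

Now factorize

$$G\hat\delta M^{-1}\hat\delta G=(GR^{-1})(R\hat\delta R_w)(R_w^{-1}M^{-1}R_w^{-1})(R_w\hat\delta R)(R^{-1}G).$$

Each outer factor has norm at most $C|\omega|^{-1/2}$, and at most $C$ if it is combined with a gradient. For $m,n\in\{0,1\}$ this gives

$$\Big|\overline{(\nabla^{*m}G\hat\delta M^{-1}\hat\delta G\nabla^n)_{x0}}\Big|\le C|\omega|^{(m+n)/2-1}\,\|R\hat\delta R_w\|_2^2\,E_x. \tag{2.10}$$

Finally, let $v$ be stationary and $f=S^{-1}v$, that is, $f_j=v_j+\ell(v_j-v_{j-1})$. Then

$$\hat f=\hat v-\ell\nabla^*\hat v-\ell\,\Theta^{-1}\hat v\nabla .$$

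Since $\|\hat vR\|_2^2=\overline{v^2}\,(R^2)_{00}$, we obtain

$$\|R\hat fR\|_2^2\le\tfrac92\ell^3\,\overline{v^2},\qquad \|R\hat fR\|\le3\ell^2\sup|v|. \tag{2.11}$$

## 3. Many-particle diffusion among correlated barriers

### 3.1 The order of the correction

To allow for infinite variance, we separate the regions of large resistance. Put $v=\min(u,1)$, so that $\overline{v^2}\le\overline{uv}=V$, and write $\delta=S^{-1}v+\beta$. Explicitly,

$$\beta_j=[(1+\ell)(u_j-1)]_+-[\ell(u_{j-1}-1)]_+ .$$

Without the positive parts, the right side equals $\delta_j-1=w_j-2$. Hence $\beta_j$ lies between $0$ and $w_j-2$. In particular $|\beta|\le2w/a$ and $\beta\ge-2$. Moreover, $\beta_j<0$ requires $u_{j-1}>1$. Since $\overline\beta=\overline{(u-1)_+}$, we find

$$\overline{|\beta|}\le\overline{(u-1)_+}+4\operatorname{Prob}(u>1)\le4V .$$

It follows that

$$\|R\hat\beta R_w\|_2^2\le\ell^2\|R\hat\beta\hat w^{-1/2}\|_2^2\le\tfrac12\ell^3\,\overline{\beta^2/w}\le4\ell^3V/a .$$

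Applying (2.11) to the other part of $\delta$ gives

$$\|R\hat\delta R_w\|_2^2\le C\ell^3V. \tag{3.1}$$

Equations (2.7), (2.8) and (2.10) now yield

$$|\Phi(x,t)|\le C\ell^{-1}V(\ell)\,E_x. \tag{3.2}$$

For the lower bound we take the second moment of (2.7):

$$\tilde Q(\omega)=2T(\omega)/\omega,\qquad T(\omega)=\langle\delta,M^{-1}\delta\rangle, \tag{3.3}$$

where $M$ now acts on stationary sequences. We use a spectral representation in the manner of [7]. The spectral theorem for $\hat w^{-1/2}\Lambda\hat w^{-1/2}$ gives $T(\omega)=\int\nu(d\xi)/(\omega+\xi)$, with $\nu$ a positive measure on $[0,\infty)$. Thus $Q$ is increasing. Since $1-e^{-s}\ge s/(1+s)$,

$$Q(t)=2\int\nu(d\xi)\,\frac{1-e^{-\xi\ell^2}}{\xi}\ \ge\ 2T(\ell^{-2}).$$

By the Cauchy–Schwarz inequality, every stationary $\psi$ gives the bound

$$T(\ell^{-2})\ge\frac{\ell^2\langle\delta,\psi\rangle^2}{\overline{w\psi^2}+\ell^2\,\overline{(\nabla\psi)^2}}.$$

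Choose $\psi=S^*v$. Then $\langle\delta,\psi\rangle=\overline{uv}=V$. The operator $\ell\nabla S^*$ is a contraction, so $\ell^2\overline{(\nabla\psi)^2}\le V$. Jensen's inequality gives $\psi^2\le S^*(v^2)$, and hence

$$\overline{w\psi^2}\le\overline{(1+u)v^2}\le2V .$$

Altogether,

$$Q(t)\ge\tfrac23\,\ell^2V(\ell). \tag{3.4}$$

By (3.2), the sites $|x|>n\ell$ contribute less than half of this lower bound if the constant $n$ is large enough. The rest comes from $|x|\le n\ell$, which bounds both $\max|\Phi|$ and $\sum|\Phi|$ from below. We have proved:

**Result I.** *For every stationary medium obeying (2.1) and all $\ell\ge1$,*

$$\ell\max_x|\Phi(x,t)|\ \asymp\ \sum_x|\Phi(x,t)|\ \asymp\ \ell^{-2}Q(t)\ \asymp\ V(\ell). \tag{3.5}$$

We give two examples, in which the constants may depend on the medium.

For bounded disorder, $V\asymp V_2$. If the spectral density behaves as $|k|^{\alpha-1}$ near $k=0$, with $0<\alpha<2$, then (2.6) gives $V\asymp t^{-\alpha/2}$. This is the exponent proposed in [6]. It does not depend on the higher correlations of the medium.

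For independent barriers with $\operatorname{Prob}(w>s)\asymp s^{-\sigma}$ and $1<\sigma<2$, one has $V\asymp\ell^{1-\sigma}$. For the upper bound, split $u=u'+u''$ into the centred contributions of $w\le\ell$ and $w>\ell$, and use $V\le2\overline{u'^2}+2\overline{|u''|}$. For the lower bound, a single $w_j>2e(1+\ell)$ among the last $\ell$ bonds forces $u>1$.

### 3.2 The amplitude

Assume now that $0<h(0)<\infty$. For $\epsilon>0$, let

$$L_\epsilon(\ell)=\overline{u^2\,\mathbf 1_{|u|\ge\epsilon}}\,\big/\,\overline{u^2}.$$

Put $B=R\hat\delta R$ and

$$X=R^{-1}(M^{-1}-G)R^{-1}=-\omega\,(R^{-1}GR^{-1})\,B\,(R^{-1}M^{-1}R^{-1}).$$

By (2.9), $\|X\|\le C$ and $\|X\|_2\le C|\omega|\|B\|_2$. The difference $\tilde\Phi-\tilde\Phi_2$ is $\omega$ times the trace of $BXB$ multiplied by a bounded operator.

Splitting $u$ into its parts with $|u|<\epsilon$ and $|u|\ge\epsilon$ splits $\delta=S^{-1}u$, and gives $B=B'+B''$. By (2.11),

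$$\|B\|_2^2,\ \|B'\|_2^2\le C\ell^3V_2,\qquad \|B''\|_2^2\le C\ell^3V_2L_\epsilon,\qquad \|B'\|\le3\epsilon\ell^2 .$$

Write $BXB=B''XB+B'XB''+B'XB'$. In the first two terms we use $\|X\|$. In the last we use $\|X\|_2$ and the operator norm of one factor $B'$. The trace is then at most $C\ell^3V_2(\sqrt{L_\epsilon}+\epsilon|\omega|\ell^2)$. Integration along $\gamma$ gives

$$|\Phi-\Phi_2|\le C\ell^{-1}V_2\,\big(\epsilon+\sqrt{L_\epsilon}\big)E_x,\qquad |\Phi_2|\le C\ell^{-1}V_2E_x, \tag{3.6}$$

where the second bound follows from (2.11) in the same way as (3.2).

It remains to evaluate

$$\tilde\Phi_2(x,\omega)=-\omega\sum_y(\Lambda G^2)_{x-y}\,h(y)\,G_y .$$

Here $G_y=e^{-\kappa|y|}/(2\sinh\kappa)$, with $2\sinh(\kappa/2)=s=\sqrt\omega$. We compare $G_y$ with $e^{-s|y|}/2s$ in the sector $|\arg\omega|\le7\pi/8$. Both functions are bounded by $C|s|^{-1}e^{-c\min(|s|,1)|y|}$. Since $\kappa=s+O(s^3)$, their difference is bounded by $C|s|e^{-c\min(|s|,1)|y|}$.

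By Cauchy's estimate, the same bounds hold on $\gamma$ for $\Lambda G^2=\partial_\omega(\omega G)$ and its counterpart $(1-s|y|)e^{-s|y|}/4s$. Using $|h|\le h(0)$, we get

$$\tilde\Phi_2=-\frac18\sum_yh(y)\,(1-s|x-y|)\,e^{-s(|y|+|x-y|)}+O\big(h(0)|\omega|\ell\big).$$

Let $g(z)=(4\pi\ell^2)^{-1/2}e^{-z^2/4\ell^2}$. For $z\ge0$ this is the inverse transform of $e^{-sz}/2s$. Hence $|\Phi_2-\Phi_*|\le Ch(0)\ell^{-3}$, where

$$\Phi_*(x,t)=\frac14\sum_yh(y)\,\Big[g'(z)+|x-y|\,g''(z)\Big]_{z=|y|+|x-y|}. \tag{3.7}$$

**Result II.** *For every stationary medium obeying (2.1) with finite variance, and all $x$, $\ell\ge1$ and $\epsilon>0$,*

$$|\Phi-\Phi_*|\le\frac C\ell\Big[V_2\,\big(\epsilon+\sqrt{L_\epsilon}\big)+\frac{h(0)}{\ell^2}\Big]. \tag{3.8}$$

*Suppose that $\ell^2V_2\to\infty$ and that the Lindeberg condition*

$$L_\epsilon(\ell)\to0\quad\text{as }\ell\to\infty,\quad\text{for every }\epsilon>0 \tag{L}$$

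*holds. Then $\max_x|\Phi-\Phi_*|=o(\max_x|\Phi|)$ and $Q\sim Q_2$.*

The last assertions follow from (3.5), (3.6) and $V_2\ge V\ge(1-L_1)V_2$. By (2.6), the requirement $\ell^2V_2\to\infty$ fails only if $\delta$ is the gradient of a square-integrable stationary sequence.

Condition (L) holds whenever $V_2\to0$ and $u^2/V_2$ is uniformly integrable. This includes all media with $V_2\to0$ in which $u/\sqrt{V_2}$ obeys the standard central limit theorem. It also includes square-integrable functions of Gaussian sequences with nonnegative correlations that decay arbitrarily slowly (Appendix A.1).

Suppose that (L) holds and $h(y)\sim h_0|y|^{-\alpha}$, with $0<\alpha<1$. Setting $x=0$ in (3.7) and replacing the sum by an integral gives the autocorrelation function

$$\overline{\langle n_0(t)n_0(0)\rangle_{st}}-\rho^2=\frac{\rho(1-\rho)}{\sqrt{4\pi Dt}}\Big[1-\frac{(1+\alpha)h_0}{8}\,\Gamma\Big(1-\frac\alpha2\Big)(Dt)^{-\alpha/2}+o(t^{-\alpha/2})\Big]. \tag{3.9}$$

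The function $Q_2$ is increasing, and $\tilde Q_2=2T_2/\omega$ with

$$T_2=\sum_yh(y)G_y\sim h_0\Gamma(1-\alpha)\,\omega^{\alpha/2-1}.$$

Karamata's Tauberian theorem [12] therefore gives

$$Q(t)\sim\frac{2h_0\,\Gamma(1-\alpha)}{\Gamma(2-\alpha/2)}\,(Dt)^{1-\alpha/2}. \tag{3.10}$$

If instead $h$ is summable with positive sum, the same argument gives $Q\sim2\sqrt{Dt/\pi}\,\sum_yh(y)$. Summable correlations thus leave the exponent of independent disorder unchanged, as found in [1], but they do enter the amplitude.

### 3.3 Failure of the two-point formula

Suppose that $|\delta_j|\le b<1$. The mirror medium $-\delta$ is then also admissible, and it has the same $h$. Set $\omega=\ell^{-2}$ and $K=\omega G$. On stationary sequences, $0\le K\le1$, and

$$\omega T=\sum_{n\ge2}(-1)^nm_n,\qquad m_n=\big\langle K^{1/2}\delta,\ (K^{1/2}\hat\delta K^{1/2})^{n-2}K^{1/2}\delta\big\rangle. \tag{3.11}$$

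Here $m_2=\omega T_2$ lies between $V_2$ and $2V_2$, by (2.6). Also $|m_n|\le b^{n-2}m_2$, and the even terms are nonnegative. Passing to the mirror medium reverses the odd terms, so

$$\omega\,(T+T_{\rm mirror}-2T_2)\ge2m_4 .$$

In Appendix A.2 we prove

$$\overline{u^4}\le C\sqrt{m_2m_4}. \tag{3.12}$$

Assume that $\ell^2V_2\to\infty$. As in Section 3.1, $Q_2\ge2T_2(\ell^{-2})\ge2\ell^2V_2$, so $Q_2\to\infty$.

If $\max_x|\Phi-\Phi_*|=o(V_2/\ell)$, then the exponential bounds (3.2) and (3.6) imply $Q\sim Q_2$. Taking Laplace transforms gives $T\sim T_2$ as $\omega\to0$. If this holds for both media, then $m_4=o(m_2)$. By (3.12), $\overline{u^4}=o(V_2)$, which implies (L). Together with Result II this proves:

**Result III.** *Let $|\delta_j|\le b<1$ and $\ell^2V_2\to\infty$. The following are equivalent:*

1. *Condition (L) holds.*
2. *$\max_x|\Phi-\Phi_*|=o(V_2/\ell)$ for both the medium and its mirror.*
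3. *$Q\sim Q_2$ for both the medium and its mirror.*

*In particular, if $\delta$ and $-\delta$ have the same law, then (3.7) is the leading correction if and only if (L) holds.*

We now show how large the failure can be. Fix $0<\alpha<1$ and put

$$\chi(y)=(1+|y|)^{-\alpha},\qquad q(y)=\frac2\pi\arcsin\chi(y).$$

Both functions are convex and decreasing for $y\ge0$. By Pólya's criterion [12], $\chi$ is a covariance. We compare two media.

*Clipped Gaussian medium.* Take $\delta_j=b\operatorname{sgn}Y_j$, where $Y$ is a centred Gaussian sequence with covariance $\chi$. Then $h=b^2q$. Condition (L) holds, so $Q$ obeys (3.10) with $h_0=2b^2/\pi$.

*Block medium.* Divide the bonds into blocks by a stationary renewal process whose block length $N$ satisfies

$$\operatorname{Prob}(N>n)=\frac{q(n)-q(n+1)}{1-q(1)},\qquad n\ge0.$$

Convexity of $q$ makes this a probability law, with mean $\overline N=1/(1-q(1))$. Give each block an independent value $\delta=\pm b$, with equal probabilities. Two bonds at distance $y$ share a block with probability $\sum_{n\ge y}\operatorname{Prob}(N>n)/\overline N=q(y)$. Again $h=b^2q$.

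Both media are binary and symmetric, so every pair $(r_i,r_j)$ has the same joint law in the two.

Let $\mathcal R_n$ be the diameter of the first $n$ positions of a walk whose independent steps have density $e^{-|y|}/2$. Appendix A.3 shows that in the block medium, for even $n$,

$$m_n\sim b^n\,q(\ell)\,\mathbb E\,\mathcal R_n^{-\alpha}. \tag{3.13}$$

The odd terms vanish by symmetry, and $\mathbb E\mathcal R_2^{-\alpha}=\Gamma(1-\alpha)$. Dominated convergence in (3.11), followed by Karamata's theorem, gives

$$\lim_{t\to\infty}\frac{Q_{\rm block}(t)}{Q_{\rm Gauss}(t)}=\frac1{\Gamma(1-\alpha)}\sum_{n\ge1}b^{2n-2}\,\mathbb E\,\mathcal R_{2n}^{-\alpha}\ >\ 1. \tag{3.14}$$

Jensen's inequality gives $\mathbb E\mathcal R_n^{-\alpha}\ge(n-1)^{-\alpha}$, so the ratio diverges as $b\to1$.

The origin of the difference is that the variance of $u$ in the block medium is carried by rare blocks whose length is comparable to $\ell$. Inside such a block, coarse-graining does not weaken the disorder.

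## 4. Correlation functions in the random six-vertex model

In the discrete-time model [1,2], the two occupation numbers on bond $j$ are exchanged with probability $p_j$. One time step updates all odd bonds and then all even bonds. Relation (2.2) holds for the same reason as before. The one-particle transfer matrix is

$$A=(1-\nabla^*\hat p_{\rm even}\nabla)(1-\nabla^*\hat p_{\rm odd}\nabla),$$

where $\hat p_{\rm even}$ and $\hat p_{\rm odd}$ are the restrictions of $\hat p$ to the two sets of bonds. We assign to each vertex the resistance

$$r_j=(1-p_j)/p_j. \tag{4.1}$$

Condition (2.1) then says that $p_j$ is bounded away from $1$ and that $\overline{1/p}<\infty$. Let $A_0$ be the ordered transfer matrix with $p=1/(1+\overline r)$. For integer $t$, define

$$\Phi^{\rm v}(x,y;t)=\overline{(A^t)_{xy}}-(A_0^t)_{xy}.$$

Put $\zeta=e^{D\omega}$ and $\Omega=(2/D)\sinh(D\omega/2)$. Let $W$ be the diagonal matrix equal to $1$ on odd bonds and to $\zeta^{1/2}$ on even bonds. In Appendix B we derive the exact formula

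$$D\zeta(\zeta-A)^{-1}=\frac{D\zeta}{\zeta-1}-\frac1\Omega\,\nabla^*WM_{\rm v}^{-1}W^{-1}\nabla,\qquad M_{\rm v}=\Omega\hat w+4\sinh^2\frac{D\omega}4+\Lambda. \tag{4.2}$$

We also show there that, for $\theta$ close to $\pi/2$ and $\ell$ large, $A^t$ is obtained by inverting (4.2) along the part of $\gamma$ with $|\operatorname{Im}D\omega|\le\pi$. On that part, $M_{\rm v}$ and its ordered inverse $G_{\rm v}$ obey (2.9). As in Section 2.2,

$$\tilde\Phi^{\rm v}=-\Omega\,\nabla^*W\;\overline{G_{\rm v}\hat\delta M_{\rm v}^{-1}\hat\delta G_{\rm v}}\;W^{-1}\nabla. \tag{4.3}$$

We compare this with (2.7), one factor at a time.

First, $M_{\rm v}-M$ is diagonal and bounded by $C|\omega|^2\hat w$. The resolvent identity gives

$$\|R_w^{-1}(M_{\rm v}^{-1}-M^{-1})R_w^{-1}\|\le C|\omega|,\qquad \|R^{-1}(G_{\rm v}-G)R^{-1}\|\le C|\omega| .$$

Replacing any of these inverses in the factorization preceding (2.10) therefore gains a factor $|\omega|$. Second, $\Omega=\omega+O(|\omega|^3)$. Third, $W^{\pm1}-1$ is diagonal and of size $O(|\omega|)$. A term containing it loses one gradient in (2.10), for a net gain of $|\omega|^{1/2}$.

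With (3.1), we conclude that

$$|\tilde\Phi^{\rm v}(x,y;\omega)-\tilde\Phi(x-y,\omega)|\le C|\omega|^{3/2}\ell^3V\,E_{x-y}.$$

The omitted part of $\gamma$ contributes at most $Ce^{-c\ell^2}\ell^3VE_{x-y}$ to $\Phi$. By (2.8), for all sufficiently large $t$,

$$|\Phi^{\rm v}(x,y;t)-\Phi(x-y,t)|\le C\ell^{-2}V(\ell)\,E_{x-y}. \tag{4.4}$$

This is smaller than the correction (3.5) by a factor $1/\ell$. **Results I–III and Eqs. (3.9), (3.10) and (3.14) therefore hold for the random six-vertex model** at large integer times, for either parity of the starting site. The only change is an additional term $C\ell^{-2}V$ in (3.8).

At finite disorder, then, the diffusion constant is $1/\overline{(1-p)/p}$. The covariance that governs the correction is that of $(1-p)/p$, not that of $p$.

As a check, take independent $p_j$ with mean $1/2$ and small variance $\sigma^2$. To lowest order $\overline r=1+8\sigma^2$, and (3.7) gives $\Phi_*(0,t)=0$. The autocorrelation function exceeds that of the model with $p=1/2$ by the factor $\sqrt{\overline r}\approx1+4\sigma^2$. This is the long-time limit of the factor $1+4\sigma^2\cdot2t/(2t-1)$ obtained in [1].

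## 5. Conclusion

We have determined the averaged density correlation function of the random barrier model and of the random six-vertex model beyond weak disorder. For every stationary medium obeying (2.1), the correction to ordered diffusion has the order of the static quantity $V(\sqrt{Dt})$.

When the variance of the coarse-grained resistance is not carried by large deviations, the correction is given by (3.7) at any disorder strength. Otherwise, in a bounded medium, the pair correlation still fixes its order but need not fix its amplitude. Equation (3.14) shows that the two-point formula can then be wrong by an arbitrarily large factor.

Our proofs use the one-dimensional current representation and the lower bound on the resistances. They do not cover vertices with $p_j$ arbitrarily close to $1$. It remains open whether an analogue of (L) characterizes the validity of second-order theory in higher dimensions.

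## Appendix A. Moments of the coarse-grained disorder

### A.1 Functions of a Gaussian sequence

Let $\delta_j=F(Y_j)$, where $Y$ is a standard stationary Gaussian sequence with covariance $\chi(y)\ge0$ tending to zero. Expand $F=\sum_{m\ge m_0}c_mH_m$ in orthonormal Hermite polynomials, with $c_{m_0}\ne0$.

The corresponding components of $u$ are orthogonal, with variances

$$c_m^2\sum_{i,j}S_{0i}S_{0j}\,\chi(i-j)^m .$$

The double sum is nonincreasing in $m$ and tends to zero as $\ell\to\infty$. Thus $V_2\to0$. The components with $m>n$ carry at most the fraction $\sum_{m>n}c_m^2/c_{m_0}^2$ of $V_2$, uniformly in $\ell$.

A Gaussian polynomial of degree at most $n$ has $L^4$ norm at most $3^{n/2}$ times its $L^2$ norm [13]. The sum of the remaining components therefore has fourth moment at most $9^nV_2^2$. Hence $u^2/V_2$ is uniformly integrable, and (L) follows.

### A.2 Proof of (3.12)

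Put $\phi=K\delta$ and $d=\ell\nabla\phi$. Then

$$\delta=\phi+\ell\nabla^*d,\qquad m_2=\overline{\phi^2}+\overline{d^2},\qquad m_4=\langle\delta\phi,K(\delta\phi)\rangle .$$

Summation by parts gives

$$Z:=\langle\phi^2,\delta\phi\rangle=\overline{\phi^4}+\overline{(\phi_0^2+\phi_0\phi_1+\phi_1^2)\,d_0^2},$$

$$\langle\phi^2,K^{-1}\phi^2\rangle=\overline{\phi^4}+\overline{(\phi_0+\phi_1)^2d_0^2}\le\tfrac43Z .$$

By Cauchy–Schwarz, $Z^2\le\frac43Zm_4$, so $Z\le\frac43m_4$. Summing by parts again and using $|\delta-\phi|\le2$, we find

$$\overline{d^4}=\overline{\phi_0(\delta_0-\phi_0)(d_{-1}^2+d_{-1}d_0+d_0^2)}\le3\,\overline{(|\phi_0|+|\phi_1|)\,d_0^2}\le6\sqrt{Zm_2}.$$

Finally, $u=S\phi+(S-1)d$, and $S$ is a contraction in $L^4$. Therefore

$$\overline{u^4}\le C\big(\overline{\phi^4}+\overline{d^4}\big)\le C\big(m_4+\sqrt{m_2m_4}\big).$$

Since $m_4\le m_2$, this proves (3.12).

### A.3 Proof of (3.13)

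Constants here may depend on $n$ and $\alpha$. The kernel $K_y=\omega G_y$ is a probability distribution bounded by $1/(2\ell)$. After rescaling by $\ell$, it converges to the density $e^{-|y|}/2$. By (3.11),

$$m_n=\mathbb E\,\overline{\delta_{x_1}\cdots\delta_{x_n}},$$

where $x_1=0,x_2,\dots,x_n$ is a walk with steps of law $K$.

For even $n$, the disorder average is $b^n$ times the probability that every block contains an even number of the points, counted with multiplicity. All points lie in one block with probability $q(\operatorname{diam}\{x_i\})$. In any other contribution, two different blocks contain at least two points each.

Consider such pairs, with $x_i\le x_j<x_k\le x_l$. Sum over the position $m\in(x_j,x_k]$ at which the second block starts. By the renewal property, the probability of this arrangement is at most

$$q(x_j-x_i)\sum_{m\le x_k}\operatorname{Prob}(N>x_l-m)=\overline N\,q(x_j-x_i)\,q(x_l-x_k).$$

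The bound on $K$ gives $\sup_x\sum_yK_y\,q(x+y)\le Cq(\ell)$. The four indices are distinct, so the step leading to the largest index enters only one of the two factors. Averaging first over that step, and then treating the other factor in the same way, bounds these contributions by $Cq(\ell)^2=o(q(\ell))$.

In the main term, $q(\operatorname{diam})/q(\ell)$ converges in law to $\mathcal R_n^{-\alpha}$. It is bounded by $q(x_2)/q(\ell)$, whose moments of any fixed order between $1$ and $1/\alpha$ are bounded uniformly in $\ell$. The expectations therefore converge, which proves (3.13).

## Appendix B. The resolvent of the vertex model

Consider the equation $(\zeta-A)\psi=f$. Define the currents exchanged in the two half-steps by

$$(1+r_j)J_j=(\nabla\psi)_j\quad(j\text{ odd}),\qquad (1+r_j)J_j=(\nabla\psi)_j+J_{j-1}+J_{j+1}\quad(j\text{ even}).$$

Then $A\psi=\psi-\nabla^*J$, and the equation becomes $\psi=(f-\nabla^*J)/(\zeta-1)$. Eliminating $\psi$ gives

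$$[(\zeta-1)r_j+\zeta+1]\,J_j-\zeta_j\,(J_{j-1}+J_{j+1})=(\nabla f)_j,$$

where $\zeta_j=1$ for odd $j$ and $\zeta_j=\zeta$ for even $j$.

We symmetrize by rescaling one sublattice, as in Young's analysis of over-relaxation [14]. The system becomes

$$\zeta^{1/2}\,WM_{\rm v}W^{-1}J=\nabla f,$$

which proves (4.2). The steps are reversible, so $\zeta-A$ is invertible whenever $\zeta\neq1$ and $M_{\rm v}$ is invertible.

Next we establish the inequality behind (2.9),

$$|(f,M_{\rm v}f)|\ge c\,\big(f,(|\omega|\hat w+\Lambda)f\big). \tag{B.1}$$

For a small constant $\omega_0$, it holds on $0<|\omega|\le\omega_0$, $|\arg\omega|\le3\pi/4$, because $M_{\rm v}-M=O(|\omega|^2)\hat w$.

On the imaginary axis, with $D\omega_0/2\le|D\omega|\le\pi$, we have

$$|\operatorname{Im}(f,M_{\rm v}f)|=|\Omega|\,(f,\hat wf).$$

This also implies (B.1), because $\Lambda\le4\hat w/a$. The inequality persists in a fixed neighbourhood of these segments, since $\partial_\omega M_{\rm v}$ is bounded there by $C\hat w$. The same reasoning applies to the ordered chain.

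Choose $\theta$ close enough to $\pi/2$, and take $\ell^{-2}\le\omega_0$. Then (B.1) holds on the part of $\gamma$ with $|\operatorname{Im}D\omega|\le\pi$, and in the wedges between its rays and the imaginary axis. For $\operatorname{Re}\omega>0$ the resolvent exists because $\|A\|\le1$.

The image of this part of $\gamma$ under $\zeta=e^{D\omega}$ is therefore a closed curve surrounding the spectrum of $A$. Cauchy's formula gives

$$A^t=\frac1{2\pi i}\int e^{\omega\ell^2}\,D\zeta(\zeta-A)^{-1}\,d\omega,$$

as used in Section 4.

## References

[1] G. Schütz and S. Sandow, *Exclusive many-particle diffusion in disordered media and correlation functions for random vertex models*, preprint (1993); see also Phys. Rev. E **49**, 2726 (1994).

[2] D. Kandel, E. Domany and B. Nienhuis, J. Phys. A **23**, L755 (1990).

[3] S. Alexander, J. Bernasconi, W. R. Schneider and R. Orbach, Rev. Mod. Phys. **53**, 175 (1981).

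[4] P. J. H. Denteneer and M. H. Ernst, Phys. Rev. B **29**, 1755 (1984).

[5] M. H. Ernst, J. Machta, J. R. Dorfman and H. van Beijeren, J. Stat. Phys. **34**, 477 (1984).

[6] D. S. Novikov, E. Fieremans, J. H. Jensen and J. A. Helpern, arXiv:1210.3014; see also Proc. Natl. Acad. Sci. USA **111**, 5088 (2014).

[7] J.-C. Mourrat, arXiv:1105.4485; see also arXiv:0902.0204.

[8] Y. Gu, arXiv:1508.05132.

[9] G. Bal, J. Garnier, S. Motsch and V. Perrier, Asymptot. Anal. **59**, 1 (2008); A. Lechiheb, I. Nourdin, G. Zheng and E. Haouala, arXiv:1607.01166.

[10] M. Duerinckx, M. Lemm and F. Pagano, arXiv:2406.09909.

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chapters XIII and XV.

[13] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chapter 5.

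[14] D. M. Young, Trans. Amer. Math. Soc. **76**, 92 (1954).
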